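\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\sag}{sag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Lenses, Open Books, and Almost Maximal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pro showed that a lower sectional curvature bound and upper bounds on radius and sagitta give a sharp upper volume bound, and that manifolds which nearly attain it are diffeomorphic to spheres or lens spaces. We give a short proof that uses neither Perelman's Stability Theorem nor a diffeomorphism stability theorem. The diffeomorphism is assembled from \(n-1\) differences of distance functions and a harmonic extension. We also find the optimal bound on the order of the fundamental group and correct a factor of two in the equality case.
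\end{abstract}
\maketitle

The \emph{radius} of a compact metric space is the least \(r\) for which one closed \(r\)-ball covers the space. Write \(S^n_k\) for the simply connected space form of curvature \(k\), and \(D^n_k(\tilde a,r)\) for its closed \(r\)-ball about \(\tilde a\). A closed Riemannian \(n\)-manifold with \(\sec\geq k\) and \(\rad\leq r\) has no more volume than this ball. For \(r\leq\frac12\diam S^n_k\), Grove and Petersen \cite{GP2} proved that near equality forces the manifold to be homeomorphic to \(S^n\) or \(\R P^n\). Pro, Sill, and Wilhelm \cite{PSW} improved this to a diffeomorphism.

In \cite{Pro}, Pro bounds a further invariant, the \emph{sagitta} of Definition \ref{sagdef} below. The ball is then replaced by the lens
\[L^n_k(h,r):=D^n_k(\tilde a_+,r)\cap D^n_k(\tilde a_-,r),\qquad |\tilde a_+\tilde a_-|=2(r-h).\]
Let \(\md\) solve \(y''+ky=1\) with \(y(0)=y'(0)=0\), and put \(\sn=\md'\) and \(\cs=\md''\). Set
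\[\lambda:=\frac{\sn(r-h)}{\sn r},\qquad \vartheta:=\arccos\lambda\in(0,\tfrac\pi2],\qquad c:=\lfloor\pi/\vartheta\rfloor\geq2.\]
We prove Pro's theorem in the following form.

\begin{theorem}\label{main}
Let \(n\geq2\) and \(k\in\R\), and let \(0<h\leq r\leq\frac12\diam S^n_k\) be real numbers. Let \(\mathcal M^n_{k,r,h}\) be the class of closed connected Riemannian \(n\)-manifolds with \(\sec M\geq k\), \(\rad M\leq r\), and \(\sag_rM\leq h\).
\begin{enumerate}[(1)]
\item Every \(M\in\mathcal M^n_{k,r,h}\) has \(\vol M\leq\vol L^n_k(h,r)\).
\item There is an \(\varepsilon(n,k,h,r)>0\) such that every \(M\in\mathcal M^n_{k,r,h}\) with \(\vol M>\vol L^n_k(h,r)-\varepsilon\) is diffeomorphic to \(S^n\), to \(\R P^n\) with \(n\) even, or to a lens space \(S^n/\Z_m\) with \(n\) odd and \(2\leq m\leq c\).
\item Each manifold listed in Part (2) carries metrics in \(\mathcal M^n_{k,r,h}\) whose volumes tend to \(\vol L^n_k(h,r)\). Equality holds in Part (1) exactly when \(k>0\), \(r=\frac12\diam S^n_k\), \(h=\frac1m\diam S^n_k\) for an integer \(m\geq2\), and \(M\) is isometric to a space form \(S^n_k/\Z_m\).
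\end{enumerate}
\end{theorem}

Let \(\Uparrow_q^p\) be the set of initial directions of segments from \(q\) to \(p\neq q\). The point \(q\) is \emph{critical} for \(p\) if \(\Uparrow_q^p\) is a \(\pi/2\)-net, that is, if every direction at \(q\) is within \(\pi/2\) of it.

\begin{definition}[\cite{Pro}]\label{sagdef}
For \(p\neq q\) in \(M\), the \emph{eccentricity} is
\[\lambda_p(q):=\sup_{x\neq q}\frac{\md|px|-\md|pq|}{\md|qx|}.\]
Call \((p,q)\) \emph{admissible} if each point is critical for the other, \(|pq|\leq r\), and \(\lambda_p(q)\leq\sn(r-|pq|)/\sn r\). Then \(\sag_rM\) is the infimum of \(|pq|\) over admissible pairs.
\end{definition}

The two inequalities in this definition spell out the condition \(\mathrm{cr}_p(q)\leq r\) of \cite{Pro}.

\begin{remark}
The equality clause in \cite{Pro} asserts that \(h\) divides \(\frac12\diam S^n_k\). The factor \(\frac12\) must be dropped, since the round \(S^3_1/\Z_3\) attains equality with \(r=\pi/2\) and \(h=\pi/3\).

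A remark in \cite{Pro} also extends the theorem to a modified sagitta, in order to include the theorems of \cite{GP2,PSW} quoted above. We do not treat the modified invariant, but we recover those two theorems in Remark \ref{radius}.
\end{remark}

\subsection*{Examples}
\subsubsection*{Notation}
Use normal coordinates \(x=(x_0,x')\in\R\times\R^{n-1}\) at a point \(\tilde p\in S^n_k\). Put \(\tilde q_\pm=(\pm h,0)\), \(\tilde a_\pm=(\pm(h-r),0)\), and \(L=L^n_k(h,r)\). The lens is invariant under \(O(n-1)\) and under the reflection \(R(x_0,x')=(-x_0,x')\).

We call \(C=L\cap\{x_0\geq0\}\) the \emph{cap}, \(D_\pm=\partial L\cap\{\pm x_0\geq0\}\) the \emph{faces}, and \(S_0=D_+\cap D_-\) the \emph{edge}. The edge is an \((n-2)\)-sphere of radius \(\rho\leq r\) about \(\tilde p\), and \(L\subset D^n_k(\tilde p,\rho)\). By the Law of Sines the faces meet at angle \(2\vartheta\). So the volume density of \(L\) is \(1\) on the interior \(\mathring L\), is \(\frac12\) on the open faces, and is \(\vartheta/\pi\) on the edge.

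\begin{example}\label{model}
For \(m\geq1\), let \(Y_m\) be the length space obtained from \(L\times\Z_m\) by identifying \((x,j)\) with \((Rx,j+1)\) for \(x\in D_+\). It consists of \(2m\) caps with a common edge. Folding \(Y_m\) onto \(C\) does not increase distances, so every cap is isometrically embedded.

For \(\phi\in O(n-1)\) of order \(m\), the isometry \(\tau(x,j)=(\phi x,j+1)\) generates a group \(G\cong\Z_m\). Topologically \(Y_m\) is the join of its \emph{axis}, the circle \(\{x'=0\}\), with the edge. This identifies \(Y_m\) with \(S^n\subset\C\oplus\R^{n-1}\), and \(\tau\) with \((e^{2\pi\sqrt{-1}/m},\phi)\).
\end{example}

\begin{theorem}\label{converge}
If \(M_i\in\mathcal M^n_{k,r,h}\) and \(\vol M_i\to\vol L\), then a subsequence converges in the Gromov--Hausdorff sense to some \(Y_m/G\), where \(m\leq c\) and \(G\) acts freely.
\end{theorem}

In \cite{Pro} the limits are identified with the help of Perelman's Stability Theorem. The smooth conclusion is then deduced from the diffeomorphism stability theorem of Pro and Wilhelm \cite{PW}, which builds compatible disk bundles around the singular strata. Here both are replaced by direct arguments. Besides standard comparison geometry and topology, we use three classical facts.

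\begin{enumerate}[(A)]
\item \emph{Homotopy stability} \cite{GP1,Pe}. Let closed \(n\)-manifolds \(M_i\), with uniform lower bounds on sectional curvature and volume, converge to a compact space \(X\). Balls of some fixed radius are contractible in \(M_i\). For large \(i\) there are continuous \(o(1)\)-approximations \(\Phi_i:M_i\to X\) and \(\Psi_i:X\to M_i\) that are inverse to each other up to homotopies moving points by \(o(1)\).
\item \emph{Smoothing} \cite{GWu}. On a closed manifold, a continuous function with \(\Hess\leq\Lambda\) in the barrier sense is a uniform limit of smooth functions with \(\Hess\leq\Lambda+1\).
\item \emph{The Rad\'o--Kneser--Choquet Theorem} \cite[Chapter 3]{Du}. If \(\Sigma\) is a compact Riemannian \(2\)-disk, the harmonic extension of a diffeomorphism \(\partial\Sigma\to S^1\) is a diffeomorphism \(\Sigma\to D^2\). (Uniformization reduces this to the flat disk, and Hopf's Lemma gives full rank at the boundary.)
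\end{enumerate}

Section \ref{secvol} proves Part (1) by a condensed form of the argument in \cite{Pro}. Section \ref{secconv} proves Theorem \ref{converge}. It starts from the limit exponential map and volume comparison of \cite{GP2} (see also \cite{LR}), and it counts preimages on the edge as in \cite{Pro}.

The main simplification is in Section \ref{secsmooth}, which proves Part (2). The coordinate functions used there go back to \cite{OSY}. They are used in \cite{PSW}, following \cite{GW}, to split a manifold into \(S^1\times D^{n-1}\) and \(D^2\times S^{n-2}\). We obtain this splitting, equivariantly, from one statement about regular values together with (A). Section \ref{secpert} proves Part (3) with explicit metrics.

\section{The Segment Domain and the Volume Bound}\label{secvol}

Let \(0<d\leq r\), let \(v\) be a unit vector at \(\tilde p\), and put \(\tilde q=dv\) and \(\tilde a=(d-r)v\). Stewart's formula says that for all \(x\in S^n_k\),
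\begin{equation}\label{stewart}
\md|\tilde px|-\md d=\frac{\sn(r-d)}{\sn r}\md|\tilde qx|+\frac{\sn d}{\sn r}\bigl(\md|\tilde ax|-\md r\bigr).
\end{equation}
Indeed, let \(\gamma\) be the unit speed geodesic from \(\tilde q\) to \(\tilde a\). Then \(y(t)=\md|\gamma(t)x|-\md t\) solves \(y''+ky=0\), so \(y(d)\sn r=y(0)\sn(r-d)+y(r)\sn d\).

For \(p\in M\), let \(\seg(p)\subset T_pM\) be the set of vectors \(x\) for which \(t\mapsto\exp_ptx\) minimizes on \([0,1]\). Since \(\rad M\leq r\), the manifold \(M\) is not \(S^n_k\), so \(\diam M<\diam S^n_k\). Normal coordinates at \(\tilde p\) therefore make \(\seg(p)\) a subset of \(S^n_k\). By Toponogov's Theorem, \(\exp_p:\seg(p)\to M\) is a \(1\)-Lipschitz surjection.

\begin{lemma}\label{net}
For a closed \(\pi/2\)-net \(V\subset S^{n-1}\), let
\[K(V,d):=\bigcap_{v\in V}D^n_k\bigl((d-r)v,r\bigr).\]
Then \(\vol K(V,d)\leq\vol L^n_k(d,r)\). If \((p,q)\) is admissible, then \(\seg(p)\subset K(\Uparrow_p^q,|pq|)\).
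\end{lemma}

\begin{proof}
The ray from \(\tilde p\) in the direction \(u\) leaves \(K(V,d)\) at a time given by a nondecreasing function of \(\angle(u,V)\), and this function does not depend on \(V\). An antipodal pair \(V\) gives \(L^n_k(d,r)\). So it suffices to show, as in the Appendix of \cite{GP1}, that the ratio \(\vol B(V,s)/\vol B(v,s)\) in \(S^{n-1}\) is at least \(2\) for \(s\leq\pi/2\). For a finite set \(V\) this ratio is nonincreasing in \(s\), because Voronoi cells are star-shaped. The same follows for any \(V\) by exhausting a countable dense subset. For a \(\pi/2\)-net the ratio tends to \(2\) as \(s\searrow\pi/2\). This proves the first claim.

Now let \(d=|pq|\), \(v\in\Uparrow_p^q\), and \(x\in\seg(p)\). Since \(|q\exp_px|\leq|\tilde qx|\), admissibility shows that the left side of \eqref{stewart} is at most the first term on the right. Hence \(|\tilde ax|\leq r\).
\end{proof}

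\begin{proof}[\bf Proof of Part (1) of Theorem \ref{main}]
Lemma \ref{net} gives \(\vol M\leq\vol L^n_k(|pq|,r)\) for every admissible pair. The right side is continuous and strictly increasing in \(|pq|\).
\end{proof}

\section{Convergence and Identification of the Limit}\label{secconv}

Let \(M_i\) be as in Theorem \ref{converge}. After passing to a subsequence, \(M_i\) converges to a compact length space \(X\) in which Toponogov's Theorem holds. Let \(v_k(s)\) be the volume of an \(s\)-ball in \(S^n_k\).

\begin{proposition}\label{limitexp}
There is a \(1\)-Lipschitz surjection \(E:L\to X\) with \(E(\tilde q_+)=E(\tilde q_-)\) and
\begin{equation}\label{bishop}
\vol E^{-1}(B(z,s))\leq v_k(s)\quad\text{for all }z\in X\text{ and }s>0.
\end{equation}
\end{proposition}

\begin{proof}
Choose admissible pairs with \(|p_iq_i|\leq h+1/i\). The proof of Part (1) shows that \(|p_iq_i|\to h\). Along a subsequence, \(q_i\to q\), the sets \(\Uparrow_{p_i}^{q_i}\) converge to a \(\pi/2\)-net \(V\), and the sets \(\seg(p_i)\) converge to a compact \(S\subset K:=K(V,h)\). We may also assume that the maps \(\exp_{p_i}\) converge to a \(1\)-Lipschitz surjection \(E:S\to X\). It sends \(hV\) to \(q\).

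If \(z_i\to z\), Bishop's inequality gives
\[\vol M_i\leq v_k(s)+\vol\bigl(\seg(p_i)\setminus\exp_{p_i}^{-1}B(z_i,s)\bigr).\]
Volume is upper semicontinuous on compact subsets of \(S^n_k\), so
\[\vol K\leq\vol L\leq v_k(s)+\vol S-\vol E^{-1}(B(z,s)).\]
Letting \(s\to0\) shows that \(S\) has full measure in the convex body \(K\). Thus \(S=K\), and \eqref{bishop} follows.

Since \(K\supset D^n_k(\tilde p,h)\), each point of \(hV\) has density at least \(\frac12\) in \(K\). By \eqref{bishop} at \(q\), the net \(V\) has at most two points. It is therefore an antipodal pair, and \(K=L\).
\end{proof}

Write \(\delta=\dist(\partial L,\cdot)\) on \(L\).

\begin{lemma}\label{density}
The map \(E\) has the following properties.
\begin{enumerate}[(1)]
\item If \(0<s\leq\delta(x)\), then \(E^{-1}(B(E(x),s))=B(x,s)\).
\item The densities of \(L\) at the points of a fiber \(E^{-1}(z)\) have sum at most \(1\).
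\item If this sum is \(1\), then \(|zE(y)|=(1+o(1))\dist(E^{-1}(z),y)\) as \(E(y)\to z\).
\end{enumerate}
\end{lemma}

\begin{proof}
The set \(E^{-1}(B(z,s))\) contains the \(s\)-neighborhood of \(E^{-1}(z)\) in \(L\). With \eqref{bishop} this gives (2). Suppose the preimage in (1) contained a point \(y\notin B(x,s)\). After a slight decrease of \(s\), it would contain both \(B(x,s)\) and a disjoint neighborhood of \(y\), contrary to \eqref{bishop}.

In (3), the number \(s=\dist(E^{-1}(z),y)\) tends to \(0\) by compactness. Suppose that \(|zE(y)|\leq(1-2\eta)s\) along a sequence, with \(\eta>0\) fixed. The preimage of \(B(z,(1-\eta)s)\) contains the \((1-\eta)s\)-neighborhood of the fiber, whose volume is \((1-o(1))v_k((1-\eta)s)\). It also contains the disjoint set \(B(y,\eta s)\cap L\), whose volume is at least a constant times \(s^n\). This contradicts \eqref{bishop}.
\end{proof}

By (1), \(E\) is an injective local isometry of \(\mathring L\) onto the open dense set \(X\setminus E(\partial L)\). In particular \(\delta\) descends to a continuous function on \(X\). The next lemma is of a familiar kind (compare \cite[Section 3]{CC}).

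\begin{lemma}\label{generic}
Let \(b\in E(\mathring L)\). For a dense set of points of \(X\), every segment to \(b\) misses \(E(S_0)\) and has no subarc in \(E(\partial L)\).
\end{lemma}

\begin{proof}
Parametrize segments \(\gamma,\sigma\) from \(b\) by \([0,1]\). Toponogov's Theorem gives \(|\gamma(1)\sigma(1)|\leq\Lambda(t_0)|\gamma(t)\sigma(t)|\) for \(t\geq t_0>0\). So \((\gamma(t),t)\mapsto\gamma(1)\) is a well defined, locally Lipschitz map on a subset of \(X\times(0,1]\). The images of \(E(S_0)\times(0,1]\) and \(E(\partial L)\times\mathbb Q\) have Hausdorff dimension at most \(n-1\). Their union therefore has dense complement.
\end{proof}

\begin{lemma}\label{glue}
Let \(x\neq y\) be smooth points of \(\partial L\) with \(E(x)=E(y)\). Then \(E\) identifies a neighborhood of \(x\) in \(\partial L\) with a neighborhood of \(y\) by a Riemannian isometry \(f\).

Extend \(f\) to an isometry between the round spheres containing these neighborhoods. Let \(U\ni x\) be a connected open subset of the first sphere such that \(w\) and \(f(w)\) are distinct smooth points of \(\partial L\) for all \(w\in U\). Then \(E\circ f=E\) on \(U\).
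\end{lemma}

\begin{proof}
Put \(z=E(x)\). By Lemma \ref{density}(2), \(E^{-1}(z)=\{x,y\}\). Fix a small \(s>0\). For \(w\in L\) near \(x\) or \(y\), let \(w^s\) be the result of moving \(w\) a distance \(s\) along \(\nabla\delta\). Put \(b=E(y^s)\). By Lemma \ref{density}(1), \(|E(w)E(w^s)|=s\), and the \(s\)-balls about \(E(x^s)\) and \(b\) are disjoint. Hence \(|E(x^s)b|=2s\), and the comparison angle at \(E(w)\) between \(E(w^s)\) and \(b\) tends to \(\pi\) as \(w\to x\).

The preimage of a small ball about \(z\) is a union of small neighborhoods \(U_x\) and \(U_y\) of \(x\) and \(y\). By the angle estimate we may assume that \(\delta'\leq-\frac12\) along any unit speed segment to \(b\), whenever it is in \(E(U_x\cap\mathring L)\).

We claim that \(E(w)\in E(U_y)\) for each \(w\in U_x\cap\partial L\). If not, some ball \(B(E(w),2\eta)\) has its whole preimage in \(U_x\). Take a segment to \(b\) as in Lemma \ref{generic}, starting at a point of \(B(E(w),\eta)\) where \(\delta<\eta/4\). During the time interval \([0,\eta]\) we have \(\delta'\leq-\frac12\) whenever \(\delta>0\). So \(\delta\) vanishes on \([\eta/2,\eta]\), contrary to the choice of the segment.

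By symmetry and Lemma \ref{density}(2), the map \(E\) matches \(U_x\cap\partial L\) with \(U_y\cap\partial L\) by a bijection \(f\). Lemma \ref{density}(3) gives \(|f(w)f(w')|/|ww'|\to1\) as \(w'\to w\). Thus \(f\) and \(f^{-1}\) preserve lengths of curves, and \(f\) is a Riemannian isometry.

Finally, consider the interior of \(\{E\circ f=E\}\) in \(U\). At a limit point \(w\in U\) of this set, the first part of the lemma applies to \(w\) and \(f(w)\). The resulting isometry agrees with \(f\) on a nonempty open subset of a small ball about \(w\), and hence on that ball. So the set is closed in \(U\), and equals \(U\).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{converge}]
Apply Lemma \ref{glue} to \(\tilde q_+\) and \(\tilde q_-\). The isometry has the form \(f=R\phi^{-1}\) with \(\phi\in O(n-1)\), and \(E\circ f=E\) on \(D_+\). In particular \(E\) is constant on the \(\phi\)-orbits in \(S_0\), which therefore have at most \(c\) points. So \(\phi\) has finite order \(m\). A generic orbit has \(m\) points, so \(m\leq c\).

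The formula \((x,j)\mapsto E(\phi^{-j}x)\) now defines a \(1\)-Lipschitz surjection \(Y_m/G\to X\). By Lemma \ref{density} it maps the complement of the edge bijectively onto \(X\setminus E(S_0)\), and the inverse has pointwise Lipschitz constant at most \(1\). The inverse thus does not lengthen the segments given by Lemma \ref{generic}. By density, \(Y_m/G\to X\) is an isometry.

It remains to show that \(G\) acts freely. Let \(H\subset G\) be generated by the elements that have fixed points. Then \(P=Y_m/H\) is simply connected \cite{Ar}, and \(G/H\) acts freely on it. So \(P\) is the universal cover of \(X\). By (A) it is homotopy equivalent to a closed simply connected \(n\)-manifold. Hence \(H^n(P;\Z)=\Z\) and \(H^{n-1}(P;\Z)=0\).

A nontrivial element of \(G\) rotates \(\C\) nontrivially and is not the identity on \(\R^{n-1}\). Its fixed set in \(Y_m\) thus has dimension at most \(n-3\). So the free \(H\)-orbits form a connected manifold \(O\subset P\) with \(H^j_c(O;\Z)=H^j(P;\Z)\) for \(j\geq n-1\). It follows that \(O\) is orientable and, by Poincar\'e duality, that \(H_1(O;\Z)=0\). But \(O\) has a connected regular cover with abelian group \(H\). Therefore \(H\) is trivial.
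\end{proof}

\section{Open Books and Smooth Identification}\label{secsmooth}

Let \(M_i\to Y_m/G\) be as in Theorem \ref{converge}. By (A), the universal cover \(\tilde M_i\) has deck group \(G\). The maps \(\Phi_i,\Psi_i\) and their homotopies lift equivariantly to \(\tilde M_i\) and \(Y_m\), and we keep their names. The lifts are again \(o(1)\)-approximations. Indeed, the covering maps are isometric on balls of a fixed radius, and a segment upstairs can be cut into a bounded number of pieces shorter than that radius. So both lifts increase distances by at most \(o(1)\), and they are inverse to each other up to \(o(1)\).

For a unit vector \(v\in\R^{n-1}\), define \(u_v=\md\dist((0,\rho v),\cdot)\) on \(Y_m\). The point \((0,\rho v)\) lies in every cap, so \(u_v\) is smooth on every cap. For an orthonormal basis \(v_1,\dots,v_{n-1}\), the Law of Cosines gives
\begin{equation}\label{F}
F(x):=\sum_l\bigl(u_{-v_l}(x)-u_{v_l}(x)\bigr)v_l=2\sn\rho\,\frac{\sn|x|}{|x|}\,x'.
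\end{equation}
In particular \(F\circ\tau=\phi\circ F\).

Now replace the points \((0,\pm\rho v_l)\) by their images under \(\Psi_i\), and smooth the resulting functions using Hessian comparison and (B). This gives a map \(F_i^0:\tilde M_i\to\R^{n-1}\). Set
\[F_i:=\frac1m\sum_{j=0}^{m-1}\phi^{-j}\circ F^0_i\circ\tau^j.\]
Then \(F_i\circ\tau=\phi\circ F_i\), and \(F_i\to F\) uniformly. Each component of \(F_i\) is a linear combination, with fixed coefficients, of smooth functions \(u_i\) that satisfy \(\Hess u_i\leq\Lambda\) and converge to some \(u_v\). The \(u_i\) are uniformly bounded, so the Hessian bound also bounds their gradients.

\begin{lemma}\label{regular}
There is an \(\epsilon>0\) such that, for all large \(i\) and all unit \(\xi\in\R^{n-1}\), the function \(\langle F_i,\xi\rangle\) has no critical value in \([-\epsilon,\epsilon]\).
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are critical points \(x_i\) of \(\langle F_i,\xi_i\rangle\) with \(x_i\to y\), \(\xi_i\to\xi\), and \(\langle F(y),\xi\rangle=0\).

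There is a smooth unit speed curve \(\gamma\), lying in one cap, with \(\gamma(0)=y\) and \(\langle(F\circ\gamma)'(0),\xi\rangle>0\). If \(y\) is off the axis, rotate it in the plane spanned by \(y'\) and \(\xi\). If \(y\) is on the axis, follow the geodesic in the direction \(\xi\), or the meridian of the face when \(y\) is its center. In each case the inequality follows from \eqref{F}.

Let \(s_i\to0\) so slowly that all approximation errors are \(o(s_i)\), and put \(x_i^\pm=\Psi_i(\gamma(\pm s_i))\). Since caps are isometrically embedded,
\[|x_ix_i^\pm|=(1+o(1))s_i,\qquad|x_i^+x_i^-|=(2+o(1))s_i.\]
By Toponogov's Theorem, directions \(w_i^\pm\) of segments from \(x_i\) to \(x_i^\pm\) satisfy \(|w_i^++w_i^-|\to0\). For each of the functions \(u_i\to u_v\), the Hessian bound gives
\[du_i(w_i^\pm)\geq\frac{u_i(x_i^\pm)-u_i(x_i)}{|x_ix_i^\pm|}-\frac\Lambda2|x_ix_i^\pm|=\pm(u_v\circ\gamma)'(0)+o(1).\]
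As in the strainer estimates of \cite{BGP}, the two inequalities together force \(du_i(w_i^+)\to(u_v\circ\gamma)'(0)\). Taking linear combinations, we get the contradiction
\[0=\langle dF_i(w_i^+),\xi_i\rangle\longrightarrow\langle(F\circ\gamma)'(0),\xi\rangle>0.\qedhere\]
\end{proof}

For large \(i\), put
\[\Gamma=F_i^{-1}(0),\qquad T=\{|F_i|\leq\epsilon\},\qquad W=\{|F_i|\geq\epsilon\}.\]
The set \(T\) is nonempty, since \(F\) vanishes on the axis. By Lemma \ref{regular}, \(F_i\) is a submersion along \(T\). Lifting rays from the origin orthogonally to the fibers gives an equivariant diffeomorphism \(T\cong\Gamma\times D^{n-1}\) with second component \(F_i/\epsilon\).

Taking \(\xi\perp F_i(x)\) in Lemma \ref{regular} shows that \(F_i/|F_i|:W\to S^{n-2}\) is a submersion. So is its restriction to \(\partial W=\partial T\). It is therefore a fiber bundle. Its fibers, which we call \emph{pages}, are compact surfaces with boundary diffeomorphic to \(\Gamma\).

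\begin{lemma}\label{disk}
For large \(i\), every page is a disk.
\end{lemma}

\begin{proof}
Let \(\Sigma\) be the page over \(v\), and let \(U=\{\langle F_i,v\rangle>0\}\). The product structure of \(T\) retracts \(U\) radially onto \(U\cap W\). The latter is a bundle over an open hemisphere, so it retracts onto \(\Sigma\).

Under \(Y_m\cong S^n\), the set \(\{\langle F,v\rangle>0\}\) is an open hemisphere. It contains a compact contractible set \(Q\supset\{\langle F,v\rangle\geq\epsilon/2\}\). For large \(i\) we have \(\Phi_i(\Sigma)\subset Q\) and \(\Psi_i(Q)\subset U\), and the homotopy from the identity to \(\Psi_i\Phi_i\) keeps \(\Sigma\) inside \(U\). By rotational symmetry this holds uniformly in \(v\). Hence the inclusion \(\Sigma\to U\) is null-homotopic. Since \(\Sigma\) is a retract of \(U\), it is contractible.
\end{proof}

\begin{proof}[\bf Proof of Part (2) of Theorem \ref{main}]
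If no \(\varepsilon\) works, there is a sequence \(M_i\) as above, none of whose members is on the list. By Lemma \ref{disk}, \(\Gamma\) is a circle. The group \(G\) acts on it freely and isometrically. So a constant speed diffeomorphism \(Z:\Gamma\to S^1\) satisfies \(Z\circ\tau=\zeta Z\) for a primitive \(m\)-th root of unity \(\zeta\).

Extend \(Z\) to \(T\cong\Gamma\times D^{n-1}\) by projection, and then to \(W\) by harmonic extension on each page. The extension is smooth on \(W\), because solutions of the Dirichlet problem depend smoothly on parameters. By uniqueness it still satisfies \(Z\circ\tau=\zeta Z\). By (C), the map
\[\Bigl(Z,\frac{F_i}{\max\{\epsilon,|F_i|\}}\Bigr):\ T\cup W\longrightarrow(S^1\times D^{n-1})\cup(D^2\times S^{n-2})\]
is an equivariant homeomorphism that is a diffeomorphism on each piece.

Project radially to \(S^n\) and divide by \(G\). We obtain a homeomorphism from \(M_i\) to the quotient of \(S^n\) by the free orthogonal action of \((\zeta,\phi)\). It is a diffeomorphism on both closed sides of a smooth hypersurface. By uniqueness of collars \cite[Chapter 8]{Hi}, the two manifolds are diffeomorphic. Here \(m\leq c\), and freeness forces \(m\leq2\) when \(n\) is even. So \(M_i\) is on the list, a contradiction.
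\end{proof}

\begin{remark}\label{radius}
For \(h=r\) the sagitta hypothesis can be dropped, which gives the theorems of \cite{GP2,PSW} quoted in the introduction. Let \(p_i\) realize the radius. The proof of Proposition \ref{limitexp} gives \(E:D^n_k(\tilde p,r)\to X\) satisfying \eqref{bishop}. The later arguments need only an antipodal pair of boundary points with the same image.

By (A), \(X\) is not contractible, so \(E\) identifies two boundary points. Lemma \ref{glue} gives \(f\in O(n)\setminus\{\mathrm{id}\}\) with \(E\circ f=E\) on a component of \(\partial L\setminus\mathrm{Fix}(f)\). If \(\mathrm{Fix}(f)\) separates \(\partial L\), then \(f\) is a reflection. Otherwise \(E\circ f=E\) on all of \(\partial L\), and \(f^2=\mathrm{id}\) by Lemma \ref{density}(2). In both cases a \((-1)\)-eigenvector of \(f\) gives the pair.
\end{remark}

\section{Smoothing the Model Spaces}\label{secpert}

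We use a conformal picture of the lens. On \(S^n\subset\C\oplus\R^{n-1}\), write the first coordinate as \(\sin t\,e^{\sqrt{-1}\psi}\), where \(0\leq t\leq\pi/2\). The round metric is
\[g_*=dt^2+\sin^2t\,d\psi^2+\cos^2t\,g_{S^{n-2}}.\]
For a positive function \(w\), the curvature of \(w^{-2}g_*\) on a plane \(\sigma\) is
\begin{equation}\label{conformal}
w^2+w\operatorname{tr}_\sigma\Hess w-|\nabla w|^2.
\end{equation}
If \(w=a+\langle b,\cdot\rangle\) is affine with \(a>0\), then \((\{w>0\},w^{-2}g_*)\) is the usual conformal model of the space form of curvature \(a^2-|b|^2\). When this curvature is \(k\), distances are given by
\begin{equation}\label{chord}
\md|xy|=\frac{1-\langle x,y\rangle}{w(x)w(y)}.
\end{equation}

Put \(\alpha=1/\sn\rho\) and \(\beta=\cs\rho/\sn\rho\), so that \(\alpha^2-\beta^2=k\). Let
\[w_j=\alpha+\beta\sin t\cos(\psi-2j\vartheta).\]
In the model \(g=w_0^{-2}g_*\) of \(S^n_k\), take \(\tilde p=(1,0)\) and \(\{t=\pi/2\}\) as the axis. By \eqref{chord}, the edge is \(\{t=0\}\) and metric spheres are round. Angles are those of \(g_*\), so \(L=\{|\psi|\leq\vartheta\}\). Thus \(Y_m\) is described by letting \(\psi\) range over \(\R/2m\vartheta\Z\) and using the metric \(w_j^{-2}g_*\) where \(|\psi-2j\vartheta|\leq\vartheta\).

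\begin{proposition}\label{perturb}
Suppose that \(h<r<\frac12\diam S^n_k\), that \(m\vartheta\leq\pi\), and that \(G\) acts freely. Let \(p\) and \(q\) be the images of \(\tilde p\) and \(\tilde q_+\) in \(S^n/G\). There are smooth metrics \(g_i\) on \(S^n/G\) with \(\sec\geq k\) whose distances and volumes converge to those of \(Y_m/G\). For these metrics \(p\) and \(q\) are mutually critical, and \(\limsup\lambda_p(q)\leq\lambda\).
\end{proposition}

\begin{proof}
Note that \(\beta>0\) and \(\vartheta<\pi/2\). We use parameters \(0<\epsilon\ll\eta\) that tend to \(0\) as \(i\to\infty\).

\emph{The faces.} Let \(\chi\) be a smooth even convex function with \(\chi(s)=|s|\) for \(|s|\geq\epsilon\). For \(a+b>0\), define the smoothed maximum
\[\mathsf M(a,b)=\frac{a+b}2\Bigl(1+\chi\Bigl(\frac{a-b}{a+b}\Bigr)\Bigr).\]
It is convex and homogeneous of degree one. Its partial derivatives are nonnegative, with sum in \([1,1+\epsilon]\). For \(0\leq\psi\leq2\vartheta\), put
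\[w=\mathsf M\bigl(\mathsf M(w_0,w_1),\alpha+\eta\bigr).\]
This function equals \(\alpha+\eta\) where \(\beta\sin t\leq\eta/2\). It equals \(\mathsf M(w_0,\alpha+\eta)\) near \(\psi=0\), and it is symmetric about \(\psi=\vartheta\). So it has a smooth extension that is even and \(2\vartheta\)-periodic in \(\psi\).

By convexity and homogeneity, \(w\) is touched from below at each point by a function \(\mu_0w_0+\mu_1w_1+\mu_2(\alpha+\eta)\), where \(\mu_j\geq0\) and \(\mu:=\sum\mu_j=1+O(\epsilon)\). This affine function has constant term at least \(\mu\alpha\) and linear part of norm at most \(\mu\beta\). By \eqref{conformal}, the metric \(w^{-2}g_*\) has \(\sec\geq\mu^2k\) off the edge.

\emph{The edge.} Within \(\{\beta\sin t<\eta/2\}\), replace \(dt^2\) by \(\nu(t)^{-2}dt^2\) in \(g_*\). Here \(\nu\) is nonincreasing, equals \(\pi/(m\vartheta)\) near \(0\), equals \(1\) near the boundary of this region, and satisfies \(|t\nu'|\leq\epsilon\). A logarithmic cutoff has these properties. The new metric is smooth on \(S^n\), with angular coordinate \(\pi\psi/(m\vartheta)\). The curvature operator of the modified \(g_*\) has its eigenvalues among
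\[\nu^2-\nu\nu'\cot t,\qquad\nu^2+\nu\nu'\tan t,\qquad\nu^2,\qquad1-(\nu^2-1)\tan^2t.\]
All are at least \(1-o(1)\). In this region \(w=\alpha+\eta\) and \(\alpha^2>k\), so \(w^{-2}g_*\) has \(\sec\geq k\) there.

Rescaling by factors that tend to \(1\) gives metrics \(g_i\) with \(\sec\geq k\) everywhere. They are invariant under \(O(n-1)\) and under the reflections in \(\psi=0\) and \(\psi=\vartheta\), so they descend to \(S^n/G\). Up to a factor \(1+o(1)\), they differ from the metric of \(Y_m\) only by a shortening of the \(t\)-direction in a thin tube about the edge. Collapsing that tube radially gives \((1+o(1))\)-Lipschitz maps to \(Y_m\) close to the identity. Hence distances converge uniformly, and volumes converge.

\emph{The eccentricity.} By the reflection symmetries, distances from \(p\) and \(q\) can be computed inside the cap \(C=\{0\leq\psi\leq\vartheta\}\). Write \(\dist_i\) for \(g_i\)-distance, keep \(|\cdot\cdot|\) for \(g\)-distance, and let \(\varrho(x)=|\tilde a_+x|\).

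By \eqref{chord}, the function \(w_0\cdot(\md r-\md\varrho)\) is affine. It vanishes on \(D_+\), as does \(w_0-w_1\), so the two are proportional. Thus \(w_1/w_0\) is a function of \(\varrho\). On a fixed neighborhood of the axis in \(C\) we have \(w=w_0\mathsf M(1,w_1/w_0)\), and therefore
\[g_i=\kappa_i(\varrho)^2g,\qquad\kappa_i\to1\text{ uniformly}.\]
Shortest paths from \(\tilde p\) to \(\tilde q_+\) eventually lie in this neighborhood. So the axis is one of them, and \(d_i:=\dist_i(p,q)=\int_{r-h}^r\kappa_i\). In the quotient the axis is a closed geodesic made of two segments from \(p\) to \(q\). Hence these points are mutually critical.

It remains to bound the quotient in Definition \ref{sagdef} along a convergent sequence \(x_i\in C\setminus\{\tilde q_+\}\). If the limit is not \(\tilde q_+\), the quotient converges to its value in \(L\), which is at most \(\lambda\) by \eqref{stewart}.

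Suppose then that \(x_i\to\tilde q_+\), and put \(s_i=r-\varrho(x_i)\geq0\). Along the \(g\)-segment from \(\tilde p\) to \(x_i\), write arclength as \(d\ell=d\varrho+(d\ell-d\varrho)\). The second term is nonnegative, so integrating \(\kappa_i\) gives
\begin{align*}
\dist_i(p,x_i)-d_i&\leq-(1+o(1))s_i+(1+o(1))\bigl(|\tilde px_i|-h+s_i\bigr)\\
&=(1+o(1))\bigl(|\tilde px_i|-h\bigr)+o(s_i).
\end{align*}
By the Mean Value Theorem and \eqref{stewart},
\begin{align*}
\md\dist_i(p,x_i)-\md d_i&\leq(1+o(1))\bigl(\lambda\md|\tilde q_+x_i|-s_i\sn h\bigr)+o(s_i)\\
&\leq(\lambda+o(1))\md|\tilde q_+x_i|.
\end{align*}
Since \(\dist_i(q,x_i)=(1+o(1))|\tilde q_+x_i|\), this is the required bound.
\end{proof}

\begin{proof}[\bf Proof of Part (3) of Theorem \ref{main}]
After a choice of generator, each manifold on the list is a quotient \(S^n/G\) as in Example \ref{model}, with \(m\vartheta\leq\pi\). The angle \(\vartheta\) is continuous in \((h,r)\) and strictly increasing in \(h\). So there are \(h'<h\) and \(r'\in(h',r)\), arbitrarily close to \(h\) and \(r\), with \(m\vartheta(h',r')\leq\pi\). Apply Proposition \ref{perturb} to \((h',r')\). The resulting metrics satisfy \(\limsup\rad\leq r'<r\), \(\dist_i(p,q)\to h'<h\), and
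\[\limsup\lambda_p(q)\leq\frac{\sn(r'-h')}{\sn r'}<\frac{\sn(r-h')}{\sn r}.\]
They therefore lie in \(\mathcal M^n_{k,r,h}\) for large \(i\), and their volumes tend to \(\vol L^n_k(h',r')\). A diagonal sequence proves the first assertion.

Now suppose that \(M\in\mathcal M^n_{k,r,h}\) has \(\vol M=\vol L\). Theorem \ref{converge}, applied to the constant sequence, shows that \(M\) is isometric to a free quotient \(Y_m/G\). So \(Y_m\) is a closed simply connected Riemannian manifold with curvature \(k\) on a dense set. Hence \(k>0\) and \(Y_m=S^n_k\). Every point of \(Y_m\) is within \(2\rho\leq2r\) of a given edge point, so \(r=\frac12\diam S^n_k\). Then \(L\) is a lune of angle \(2h\sqrt k\), and \(m\vol L=\vol S^n_k\) gives \(mh=\diam S^n_k\).

Conversely, for these parameters \(Y_m=S^n_k\), and every space form \(S^n_k/\Z_m\) is some \(Y_m/G\). It has volume \(\vol L\) and radius at most \(r\). The images \(p,q\) of \(\tilde p,\tilde q_+\) are mutually critical and at distance \(h\). They form an admissible pair by \eqref{stewart}.
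\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{BGP} Yu. Burago, M. Gromov, and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), 1--58.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. II}, J. Differential Geom. \textbf{54} (2000), 13--35.

\bibitem{Du} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, 2004.

\bibitem{GWu} R. E. Greene and H. Wu, \emph{\(C^\infty\) approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 47--84.

\bibitem{GP1} K. Grove and P. Petersen, \emph{Bounding homotopy types by geometry}, Ann. of Math. \textbf{128} (1988), 195--206.

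\bibitem{GP2} K. Grove and P. Petersen, \emph{Volume comparison \`a la Aleksandrov}, Acta Math. \textbf{169} (1992), 131--151.

\bibitem{GW} K. Grove and F. Wilhelm, \emph{Metric constraints on exotic spheres via Alexandrov geometry}, J. Reine Angew. Math. \textbf{487} (1997), 201--217.

\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{LR} N. Li and X. Rong, \emph{Relatively maximum volume rigidity in Alexandrov geometry}, Pacific J. Math. \textbf{259} (2012), 387--420.

\bibitem{OSY} Y. Otsu, K. Shiohama, and T. Yamaguchi, \emph{A new version of differentiable sphere theorem}, Invent. Math. \textbf{98} (1989), 219--228.

\bibitem{Pe} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. \textbf{31} (1990), 387--395.

\bibitem{Pro} C. Pro, \emph{Sagitta, lenses, and maximal volume}, arXiv:1408.5534, version of August 2014.

\bibitem{PSW} C. Pro, M. Sill, and F. Wilhelm, \emph{The diffeomorphism type of manifolds with almost maximal volume}, arXiv:1201.0415.

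\bibitem{PW} C. Pro and F. Wilhelm, \emph{Diffeomorphism stability and codimension three}, arXiv:1606.01828.

\end{thebibliography}

\end{document}
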